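\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, cite}
\usepackage{geometry}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\sc{A short proof of well-posedness for linearly coupled stochastic fluid-structure interaction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Kuan and \v{C}ani\'c: the 2D Stokes equations, linearly coupled to an elastic membrane forced by white noise in time, have a unique weak solution in the probabilistically strong sense. We consider the adapted processes that obey the energy bound and satisfy the time-integrated equation against the first $n$ test functions. These sets are closed, convex and nested in a Hilbert space, and a finite-dimensional computation shows that they are nonempty. They therefore have a common point, which is the solution. The integrated equation also gives continuity in time and uniqueness. The proof stays on the given probability space, and it uses no compact embedding, no semigroup theory and no infinite-dimensional stochastic calculus.
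\end{abstract}

\section{Introduction}

In this paper we give a short proof of the well-posedness theorem of Kuan and \v{C}ani\'c \cite{KC} for a benchmark problem in stochastic fluid-structure interaction (FSI). A viscous incompressible fluid fills a rectangle whose top side is an elastic membrane. The membrane is pushed by white noise in time, and the coupling conditions are imposed on the undeformed interface. The theorem says that for any given Brownian motion, on any given probability space, there is exactly one adapted weak solution of finite energy.

The proof in \cite{KC} builds approximate solutions by operator splitting. Their energy is bounded only in expectation, so the argument works with their laws. It proves tightness with Simon's compactness theorem and obtains continuity of the limit from $p$-variation estimates. It then moves to a new probability space by the Skorohod representation theorem, and returns by the Gy\"ongy--Krylov lemma.

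A bound in expectation is, however, a bound in a Hilbert space of adapted processes. For a linear problem this is enough. Our proof has four steps.

{\bf Step 1.} We integrate the equation once in time. The initial velocities, the boundary pressures and the noise combine into one forcing term, which is continuous in time with values in $L^2$ (Section~\ref{sec:integrated}).

{\bf Step 2.} We solve the integrated equation against $n$ test functions. This is a linear system in $\mathbb{R}^{2n}$, and Doob's inequality bounds its energy independently of $n$ (Section~\ref{sec:energy}).

{\bf Step 3.} The adapted processes that satisfy these $n$ equations and this bound form a bounded closed convex set $\C_n$. The sets decrease with $n$, so they have a common point. That point is a solution (Section~\ref{sec:limit}).

{\bf Step 4.} The time primitive of the difference of two solutions is an admissible test function in the integrated equation. This gives uniqueness (Section~\ref{sec:unique}).

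Besides elementary facts about Hilbert and Sobolev spaces, we use Korn's inequality, It\^o's formula for real processes and Doob's inequality. No result of \cite{KC} is used.

\section{Literature review}

Deterministic linearly coupled FSI has been treated by Galerkin approximation, as in Du, Gunzburger, Hou and Lee \cite{DGHL}, and by semigroup methods, as in Avalos and Clark \cite{AC}. Stochastic FSI began with a reduced model \cite{SVWE} and with the fully coupled model of \cite{KC}. The monograph \cite[Chapter 8]{CKMT} treats the linearly coupled problem by the same splitting and compactness method as \cite{KC}, and we know of no other published proof of the theorem. Martingale solutions on moving domains were constructed in \cite{TC,BMM}. Brandt, Hieber and Roy \cite{BHR} recently obtained strong solutions for a Navier--Stokes fluid coupled to a damped plate, by means of stochastic maximal regularity. Their result concerns a different structure model and more regular data.

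In method, the closest earlier work is the variational theory of stochastic evolution equations of Pardoux \cite{Pardoux} and Krylov and Rozovskii \cite{KR}. Galerkin approximation, and the passage to the limit in a space of adapted square-integrable processes, come from that theory. It obtains continuity and uniqueness from an It\^o formula for the energy of the limit. Such a formula is delicate here, because the viscous dissipation does not control the elastic norm of the structure velocity, so the solution is not an admissible test function. Abstract second-order equations with this feature were treated by Lions and Strauss \cite{LS} and, with noise, by Pardoux \cite[Part III]{Pardoux}; see the account by Emmrich and \v{S}i\v{s}ka \cite{ES}. We need no energy identity for the limit.

Another general route is through semigroups \cite{DZ}. It requires a generation theorem and a maximal inequality for stochastic convolutions (see \cite{NV}). One must then prove the dissipation bound and identify mild solutions with weak ones. None of these steps occurs below.

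Two further devices are borrowed. Producing a solution as a common point of convex sets is familiar from the theory of monotone operators; see Browder \cite{Browder}. Testing with a time primitive is the classical uniqueness argument for hyperbolic equations \cite[Section 7.2]{Evans}, and \cite[Section 9.1]{KC} uses an equivalent form of it. Our contribution is to organize these ideas around the integrated equation, so that they give a short and complete proof.

\section{Description of the model}

The fluid occupies $\Omega_f=(0,L)\times(0,R)$, with coordinates $\bx=(z,r)$. The top, bottom, left and right sides are denoted by $\Gamma$, $\Gamma_b$, $\Gamma_{in}$ and $\Gamma_{out}$, and we identify $\Gamma$ with $(0,L)$. The unknowns are the fluid velocity $\bu=(u_z,u_r)$ and the vertical displacement $\eta$ of the membrane, which vanishes at both ends of $\Gamma$. The stress is $\boldsymbol{\sigma}=-p\boldsymbol{I}+2\mu\bD(\bu)$, where $\mu>0$ and $\bD(\bu)$ is the symmetric gradient. The equations are
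\begin{equation}\label{eq}
\left.
\begin{aligned}
\partial_t\bu&=\nabla\cdot\boldsymbol{\sigma}\\
\nabla\cdot\bu&=0
\end{aligned}
\right\}\ \text{in }\Omega_f,
\qquad
\left.
\begin{aligned}
\partial_t^2\eta-\partial_z^2\eta&=-\boldsymbol{\sigma}\be_r\cdot\be_r+\dot W(t)\\
\bu&=\partial_t\eta\,\be_r
\end{aligned}
\right\}\ \text{on }\Gamma,
\end{equation}
with boundary conditions
\begin{equation}\label{bdata}
u_r=0,\quad p=P_{in/out}(t)\quad\text{on }\Gamma_{in/out},
\qquad
u_r=\partial_ru_z=0\quad\text{on }\Gamma_b,
\end{equation}
and initial conditions
\begin{equation}\label{idata}
\bu(0)=\bu_0,\qquad \eta(0)=\eta_0,\qquad \partial_t\eta(0)=v_0 .
\end{equation}
The pressures and the initial data are deterministic. The process $W$ is a real Brownian motion on $(\Omega,\mathcal{F},\mathbb{P})$ with respect to a filtration $\{\mathcal{F}_t\}_{t\ge0}$. The filtration is complete, meaning that each $\mathcal{F}_t$ contains all null sets.

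\section{Definition of a weak solution and Main Result}

We use the function spaces of \cite[Section 4]{KC}. Let
\begin{align*}
\mathcal{V}_F&=\{\bu\in H^1(\Omega_f)^2:\ \nabla\cdot\bu=0,\ u_z=0\text{ on }\Gamma,\ u_r=0\text{ on }\partial\Omega_f\setminus\Gamma\},\\
\Q&=\{(\bq,\psi)\in\mathcal{V}_F\times H_0^1(\Gamma):\ \bq|_\Gamma=\psi\be_r\}.
\end{align*}
Then $\Q$ is a separable Hilbert space, and the test space is $\Q(0,T)=C_c^1([0,T);\Q)$. The solution space $\mathcal{W}(0,T)$ consists of the pairs
\begin{align*}
\bu&\in L^2(\Omega;L^\infty(0,T;L^2(\Omega_f)))\cap L^2(\Omega;L^2(0,T;\mathcal{V}_F)),\\
\eta&\in L^2(\Omega;W^{1,\infty}(0,T;L^2(\Gamma)))\cap L^2(\Omega;L^\infty(0,T;H_0^1(\Gamma)))
\end{align*}
such that, almost surely, $\bu|_\Gamma=\partial_t\eta\,\be_r$ for almost every $t$. As usual, $L^2(\Omega;L^\infty(0,T;B))$ denotes the measurable $B$-valued processes $x$ with $\E\esssup_t\|x(t)\|_B^2<\infty$. This is the sense in which \cite[Section 8.3]{KC} obtains these bounds, by weak-$*$ limits.

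Let $\mathcal{L}=L^2(\Omega_f)^2\times L^2(\Gamma)$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. An element of $\mathcal{L}$ acts on $\Q$ through this inner product. For $U=(\bu,v)$ and $\Phi=(\bq,\psi)$ put
\[
a(U,\Phi)=2\mu\int_{\Omega_f}\bD(\bu):\bD(\bq)\,d\bx,
\qquad
b(\eta,\psi)=\int_\Gamma\partial_z\eta\,\partial_z\psi\,dz .
\]
We use $b$ as the inner product of $H_0^1(\Gamma)$, and we write $U_0=(\bu_0,v_0)$.

\begin{definition}\label{strong}
Let $(\bu,\eta)\in\mathcal{W}(0,T)$ and $U=(\bu,\partial_t\eta)$. We call $(\bu,\eta)$ a \emph{weak solution in a probabilistically strong sense} if:
\begin{itemize}
\item $(\bu,\eta)$ is adapted to $\{\mathcal{F}_t\}_{t\ge0}$;
\item almost surely, $U\in C([0,T];\Q')$ and $\eta(0)=\eta_0$;
\item for each $\Phi=(\bq,\psi)\in\Q(0,T)$, almost surely,
\begin{multline}\label{weak}
-\int_0^T(U,\partial_t\Phi)\,dt+\int_0^T\big[a(U,\Phi)+b(\eta,\psi)\big]\,dt
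=(U_0,\Phi(0))\\
+\int_0^T\Big(P_{in}\int_{\Gamma_{in}}q_z\,dr-P_{out}\int_{\Gamma_{out}}q_z\,dr\Big)dt
+\int_0^T\Big(\int_\Gamma\psi\,dz\Big)dW .
\end{multline}
\end{itemize}
\end{definition}

This is \cite[Definition 4.2]{KC} in shorter notation; see also Remark~\ref{rem:reading}. The following is \cite[Theorem 4.1]{KC}. As there, $P_{in/out}\in L^2_{loc}(0,\infty)$ means that the pressures lie in $L^2(0,T)$ for every $T$.

\begin{theorem}[{\bf Main Result}]\label{main}
Suppose that $\bu_0\in L^2(\Omega_f)^2$, $v_0\in L^2(\Gamma)$, $\eta_0\in H_0^1(\Gamma)$ and $P_{in/out}\in L^2_{loc}(0,\infty)$. For every Brownian motion $W$ with respect to a complete filtration, and every $T>0$, problem \eqref{eq}--\eqref{idata} has exactly one weak solution in a probabilistically strong sense.
\end{theorem}

No compatibility between $\bu_0$ and $v_0$ is assumed, and $\bu_0$ need not be divergence free. The proof quotes three classical facts.
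\begin{itemize}
\item \emph{Korn's inequality} \cite{Nitsche}. For all $\bu\in H^1(\Omega_f)^2$, we have $\|\bu\|_{H^1}^2\le C\big(\|\bu\|_{L^2}^2+\|\bD(\bu)\|_{L^2}^2\big)$.
\item \emph{It\^o's product rule} \cite[Chapter IV]{RY}. For real It\^o processes $dx_i=\alpha_i\,dt+\beta_i\,dW$, we have $d(x_1x_2)=x_1\,dx_2+x_2\,dx_1+\beta_1\beta_2\,dt$. In particular, $\int_0^T\theta\,dW=-\int_0^T\theta'W\,dt$ for deterministic $\theta\in C^1[0,T]$ with $\theta(T)=0$.
\item \emph{Doob's inequality with the It\^o isometry} \cite[Chapters II and IV]{RY}. For a real continuous adapted process $h$ with $\E\int_0^Th^2dt<\infty$, we have $\E\sup_{t\le T}\big|\int_0^th\,dW\big|^2\le4\,\E\int_0^Th^2dt$.
\end{itemize}

\section{The integrated formulation}\label{sec:integrated}

We first write the boundary pressures as a force in $\mathcal{L}$. Put
\[
\pi(t,z)=\Big(1-\frac zL\Big)P_{in}(t)+\frac zL\,P_{out}(t),
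\qquad f=(-\nabla\pi,\pi|_\Gamma),\qquad g=(\boldsymbol{0},1).
\]
Then $f\in L^2(0,T;\mathcal{L})$ and $|g|^2=L$. For $\Phi=(\bq,\psi)\in\Q$, the divergence theorem applied to $\pi\bq$ gives
\[
P_{in}\int_{\Gamma_{in}}q_z\,dr-P_{out}\int_{\Gamma_{out}}q_z\,dr
=-\int_{\Omega_f}\nabla\pi\cdot\bq\,d\bx+\int_\Gamma\pi\psi\,dz=(f,\Phi).
\]
Also $\int_\Gamma\psi\,dz=(g,\Phi)$. All the data in \eqref{weak} are therefore contained in the continuous adapted $\mathcal{L}$-valued process
\[
F(t)=U_0+\int_0^tf\,ds+W(t)\,g .
\]

\begin{lemma}\label{lem:integrated}
Let $(\bu,\eta)\in\mathcal{W}(0,T)$ and $U=(\bu,\partial_t\eta)$. The third condition of Definition~\ref{strong} holds if and only if, almost surely, for almost every $t$,
\begin{equation}\label{int}
(U(t),\Phi)+\int_0^t\big[a(U,\Phi)+b(\eta,\psi)\big]\,ds=(F(t),\Phi)
\end{equation}
for all $\Phi=(\bq,\psi)\in\Q$.
\end{lemma}

\begin{proof}
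Let $\rho(t)\in\Q'$ be the left side of \eqref{int} minus the right side. Almost surely, $\rho\in L^\infty(0,T;\Q')$. Take $\Phi\in\Q(0,T)$. Since $\Phi(T)=0$, integration by parts in time shows that the left side of \eqref{weak} minus the right side equals
\[
-\int_0^T\langle\rho(t),\partial_t\Phi(t)\rangle\,dt .
\]
Hence \eqref{int} implies \eqref{weak}.

Conversely, take $\Phi(t)=\Psi\int_t^T\theta\,ds$ in \eqref{weak}, with $\Psi\in\Q$ and $\theta\in C_c(0,T)$. This gives $\int_0^T\theta\,\langle\rho,\Psi\rangle\,dt=0$ almost surely. Let $\Psi$ and $\theta$ run through countable sets that are dense in $\Q$ and $L^2(0,T)$, respectively. We conclude that, almost surely, $\rho(t)=0$ for almost every $t$.
\end{proof}

\section{Approximate solutions and the energy estimate}\label{sec:energy}

Apply the Gram--Schmidt process in $\mathcal{L}$ to a countable dense subset of $\Q$. This gives a sequence $\Phi_j=(\bq_j,\psi_j)\in\Q$ that is orthonormal in $\mathcal{L}$ and whose span is dense in $\Q$. We measure the size of a path, and of the data, by
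\begin{gather*}
\mathcal{E}(U,\eta)=\esssup_{0<t<T}\big[\,|U|^2+b(\eta,\eta)\big]+\int_0^Ta(U,U)\,dt,\\
K=\big[\,|U_0|^2+b(\eta_0,\eta_0)\big]^{1/2}+\int_0^T|f|\,dt+\sqrt{LT}.
\end{gather*}

\begin{proposition}\label{prop:energy}
For each $n$ there is a continuous adapted process $U_n=(\bu_n,v_n)$, with values in the span of $\Phi_1,\dots,\Phi_n$, with the following property. If $\eta_n(t)=\eta_0+\int_0^tv_n\,ds$, then $(U_n,\eta_n)$ satisfies \eqref{int} for all $t$ and for $\Phi=\Phi_1,\dots,\Phi_n$, and
\[
\E\,\mathcal{E}(U_n,\eta_n)\le27K^2 .
\]
\end{proposition}

\begin{proof}
Write $U_n=\sum_{j\le n}c_j\Phi_j$ and $\eta_n=\eta_0+\sum_{j\le n}\gamma_j\psi_j$, where $\gamma_j(t)=\int_0^tc_j\,ds$. For $x=(c,\gamma)\in\mathbb{R}^{2n}$, the required equations have the form $x(t)=h(t)+M\int_0^tx\,ds$. Here $M$ is a constant matrix, and $h$ is continuous and adapted with $\E\sup_t|h|^2<\infty$. The solution
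\[
x(t)=h(t)+\int_0^te^{(t-s)M}Mh(s)\,ds
\]
has the same three properties as $h$. So if $E_n=|U_n|^2+b(\eta_n,\eta_n)$, then $m=(\E\sup_tE_n(t))^{1/2}$ is finite.

In differential form the equations read
\[
dc_j=\big[(f,\Phi_j)-a(U_n,\Phi_j)-b(\eta_n,\psi_j)\big]dt+(g,\Phi_j)\,dW,\qquad c_j(0)=(U_0,\Phi_j).
\]
Apply the product rule to $|U_n|^2=\sum c_j^2$, and add the identity $d\,b(\eta_n,\eta_n)=2b(\eta_n,v_n)\,dt$. The elastic terms cancel, leaving
\begin{equation}\label{ito}
E_n(t)+2\int_0^ta(U_n,U_n)\,ds
=E_n(0)+t\sum_{j\le n}(g,\Phi_j)^2+2\int_0^t(f,U_n)\,ds+2\int_0^t(g,U_n)\,dW .
\end{equation}
By Bessel's inequality, the first two terms on the right add up to at most $K^2$. By Doob's inequality,
\[
\E\sup_{t\le T}\Big|\int_0^t(g,U_n)\,dW\Big|\le2\Big(\E\int_0^T(g,U_n)^2dt\Big)^{1/2}\le2\sqrt{LT}\,m .
\]
Let $S$ be the supremum over $t\le T$ of the left side of \eqref{ito}. Then
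\[
m^2\le\E S\le K^2+2m\int_0^T|f|\,dt+4\sqrt{LT}\,m\le K^2+4Km\le9K^2+\tfrac12m^2 .
\]
Since $m$ is finite, $m^2\le18K^2$, and hence $\E S\le18K^2$. Finally, $\mathcal{E}(U_n,\eta_n)\le\frac32S$.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

The following standard lemma takes the place of the compactness arguments.

\begin{lemma}\label{lem:nested}
In a real Hilbert space, a decreasing sequence of nonempty bounded closed convex sets $\C_n$ has a common point.
\end{lemma}

\begin{proof}
Let $x_n$ be the point of least norm in $\C_n$. For $k\ge n$ we have $x_k\in\C_n$, so $\langle x_n,x_k-x_n\rangle\ge0$. Therefore $\|x_k-x_n\|^2\le\|x_k\|^2-\|x_n\|^2$. The norms $\|x_n\|$ are nondecreasing and bounded, so $(x_n)$ is a Cauchy sequence. Its limit lies in every $\C_n$.
\end{proof}

Let $\mathcal{V}$ be the closure of $\Q$ in $H^1(\Omega_f)^2\times L^2(\Gamma)$, and let $\mathcal{H}$ be its closure in $\mathcal{L}$. Then $\mathcal{V}\subset\mathcal{H}$, and $(\Phi_j)$ is an orthonormal basis of $\mathcal{H}$. By continuity of the trace, every $(\bu,v)\in\mathcal{V}$ satisfies $\bu\in\mathcal{V}_F$ and $\bu|_\Gamma=v\be_r$.

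\begin{proposition}\label{prop:existence}
There is a weak solution in a probabilistically strong sense, and it satisfies $\E\,\mathcal{E}(U,\eta)\le27K^2$.
\end{proposition}

\begin{proof}
{\bf Step 1: The convex sets.} Let $\mathcal{X}$ be the Hilbert space of progressively measurable processes
\[
(U,\eta)\in L^2\big(\Omega\times(0,T);\mathcal{V}\times H_0^1(\Gamma)\big),\qquad U=(\bu,v).
\]
Let $\C_n$ be the set of $(U,\eta)\in\mathcal{X}$ such that
\begin{enumerate}
\item[(i)] $\E\,\mathcal{E}(U,\eta)\le27K^2$;
\item[(ii)] $\eta(t)=\eta_0+\int_0^tv\,ds$ in $L^2(\Gamma)$, for almost every $(\omega,t)$;
\item[(iii)] equation \eqref{int} holds for $\Phi=\Phi_1,\dots,\Phi_n$, for almost every $(\omega,t)$.
\end{enumerate}
These sets are convex and decrease with $n$. They are nonempty by Proposition~\ref{prop:energy}, and bounded by (i) and Korn's inequality.

They are also closed. The two sides of (ii) are continuous affine maps from $\mathcal{X}$ to $L^2(\Omega\times(0,T);L^2(\Gamma))$, and the two sides of each equation in (iii) are continuous affine maps from $\mathcal{X}$ to $L^2(\Omega\times(0,T))$. For (i), let $Y_k\to Y$ in $\mathcal{X}$, and pass to a subsequence that converges for almost every $(\omega,t)$. Both terms of $\mathcal{E}$ are lower semicontinuous under convergence for almost every $t$. Hence $\mathcal{E}(Y)\le\liminf_k\mathcal{E}(Y_k)$ almost surely, and Fatou's lemma shows that (i) passes to the limit.

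By Lemma~\ref{lem:nested}, some $(U,\eta)$ belongs to every $\C_n$. By (i), (ii) and the definition of $\mathcal{V}$, we have $(\bu,\eta)\in\mathcal{W}(0,T)$ and $\partial_t\eta=v$. By (iii) and density, almost surely, \eqref{int} holds for almost every $t$ and all $\Phi\in\Q$. Lemma~\ref{lem:integrated} now gives \eqref{weak}.

\smallskip
{\bf Step 2: Continuity and adaptedness.} We use the equations to define the solution at every time. Discard a null set, so that the preceding statements hold and $\mathcal{E}=\mathcal{E}(U,\eta)$ is finite. On the discarded set we put the solution equal to zero.

Define $\eta(t)$ for every $t$ by the formula in (ii). Then $\eta(0)=\eta_0$. Define $\ell\in C([0,T];\Q')$ by
\[
\langle\ell(t),\Phi\rangle=(F(t),\Phi)-\int_0^t\big[a(U,\Phi)+b(\eta,\psi)\big]\,ds .
\]
By \eqref{int}, $\ell(t)=(U(t),\cdot)$ for almost every $t$. So the bound $|\langle\ell(t),\Phi\rangle|\le\mathcal{E}^{1/2}|\Phi|$ holds for almost every $t$, and by continuity for every $t$. Thus $\ell(t)$ is represented by a unique element of $\mathcal{H}$, which we take as the value of $U(t)$. Since $\mathcal{V}\subset\mathcal{H}$, this changes $U$ only on a null set of times. Now $U\in C([0,T];\Q')$.

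The formulas for $\eta(t)$ and $\ell(t)$ involve only $W(t)$ and integrals over $(0,t)$ of progressively measurable processes. The filtration is complete, so $\eta(t)$ and $U(t)=\sum_j\langle\ell(t),\Phi_j\rangle\Phi_j$ are $\mathcal{F}_t$-measurable.
\end{proof}

\begin{remark}\label{rem:reading}
The definition in \cite{KC} words the continuity requirement in terms of $(\bu,\eta)$, while the proofs there concern $(\bu,\partial_t\eta)$. Our solution satisfies both readings. Indeed, $U$ is bounded in $\mathcal{H}$ and continuous in $\Q'$, so it is weakly continuous in $\mathcal{L}$. Hence $(\bu,\eta)$ is also weakly continuous in $\mathcal{L}$, and the map $\mathcal{L}\to\Q'$ is compact by Rellich's theorem. The uniqueness proof below needs neither form of continuity.
\end{remark}

\section{Uniqueness and proof of the Main Result}\label{sec:unique}

\begin{proposition}\label{prop:unique}
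Any two weak solutions in a probabilistically strong sense coincide almost surely.
\end{proposition}

\begin{proof}
Let $(\bu,\eta)$ be their difference, and let $U=(\bu,\partial_t\eta)$. By Lemma~\ref{lem:integrated}, for almost every $\omega$ we have $\eta(0)=0$, and \eqref{int} holds with $F=0$ for almost every $t$ and all $\Phi\in\Q$. Fix such an $\omega$, and put
\[
N(t)=\int_0^tU\,ds=\Big(\int_0^t\bu\,ds,\ \eta(t)\Big),\qquad \xi(t)=\int_0^t\eta\,ds .
\]
Then $N$ is Lipschitz in $\mathcal{L}$, $\xi$ is Lipschitz in $H_0^1(\Gamma)$, and both vanish at $t=0$.

The first component of $N(t)$ lies in $\mathcal{V}_F$ and has trace $\eta(t)\be_r$ on $\Gamma$. Moreover, $\eta(t)\in H_0^1(\Gamma)$ for almost every $t$. Thus $N(t)\in\Q$ for almost every $t$, and we may take $\Phi=N(t)$ in \eqref{int}. This gives $(N',N)+a(N,N)+b(\xi,\xi')=0$, that is,
\[
\frac12\frac{d}{dt}\big[\,|N|^2+b(\xi,\xi)\big]=-a(N,N)\le0\qquad\text{for almost every }t .
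\]
Hence $N\equiv0$. So $\eta\equiv0$ and $U=N'=0$ for almost every $t$. The continuous $\Q'$-valued paths of the two solutions therefore agree at every time.
\end{proof}

Propositions~\ref{prop:existence} and~\ref{prop:unique} together prove Theorem~\ref{main}.

\section{Conclusions}

We have proved the theorem of Kuan and \v{C}ani\'c under its original hypotheses, with an explicit energy bound. Three features of the problem make the proof short.
\begin{enumerate}
\item The pressures and the noise both act through elements of $\mathcal{L}$. The energy estimate therefore needs no bound on boundary terms and no Gronwall argument.
\item The equation is linear. The equation, the energy bound and adaptedness are then closed convex constraints in one Hilbert space, and no laws or auxiliary probability spaces are needed.
\item One integration in time removes the stochastic integral, supplies the continuous version, and provides the test function for uniqueness. It\^o's formula is needed only in finite dimensions.
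\end{enumerate}
The argument does not show that the splitting scheme of \cite{KC} converges, which is a separate result of that paper. It also does not apply to moving domains, where the constraints are no longer convex and compactness methods such as those of \cite{TC,BMM} are used.

\begin{thebibliography}{99}

\bibitem{AC}
G.~Avalos and T.~J.~Clark.
A mixed variational formulation for the wellposedness and numerical approximation of a PDE model arising in a 3-D fluid-structure interaction.
arXiv:1311.4254.

\bibitem{BHR}
F.~Brandt, M.~Hieber, and A.~Roy.
Stochastically forced Navier--Stokes equations interacting with an elastic structure.
arXiv:2606.28131.

\bibitem{BMM}
D.~Breit, P.~R.~Mensah, and T.~C.~Moyo.
Martingale solutions in stochastic fluid-structure interaction.
arXiv:2310.08519.

\bibitem{Browder}
F.~E.~Browder.
Nonlinear monotone operators and convex sets in Banach spaces.
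\emph{Bull. Amer. Math. Soc.}, 71:780--785, 1965.

\bibitem{CKMT}
S.~\v{C}ani\'c, J.~Kuan, B.~Muha, and K.~Tawri.
\emph{Deterministic and Stochastic Fluid-Structure Interaction}.
Birkh\"auser, 2025.

\bibitem{DZ}
G.~Da~Prato and J.~Zabczyk.
\emph{Stochastic Equations in Infinite Dimensions}.
Cambridge University Press, second edition, 2014.

\bibitem{DGHL}
Q.~Du, M.~D.~Gunzburger, L.~S.~Hou, and J.~Lee.
Analysis of a linear fluid-structure interaction problem.
\emph{Discrete Contin. Dyn. Syst.}, 9:633--650, 2003.

\bibitem{ES}
E.~Emmrich and D.~\v{S}i\v{s}ka.
Nonlinear stochastic evolution equations of second order with damping.
arXiv:1512.09260.

\bibitem{Evans}
L.~C.~Evans.
\emph{Partial Differential Equations}.
American Mathematical Society, second edition, 2010.

\bibitem{KR}
N.~V.~Krylov and B.~L.~Rozovskii.
Stochastic evolution equations.
\emph{J. Soviet Math.}, 16:1233--1277, 1981.

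\bibitem{SVWE}
J.~Kuan and S.~\v{C}ani\'c.
A stochastically perturbed fluid-structure interaction problem modeled by a stochastic viscous wave equation.
arXiv:2104.11815.

\bibitem{KC}
J.~Kuan and S.~\v{C}ani\'c.
Well-posedness of solutions to stochastic fluid-structure interaction.
\emph{J. Math. Fluid Mech.}, 26(1), 2024. Section and statement numbers refer to arXiv:2203.16109.

\bibitem{LS}
J.-L.~Lions and W.~A.~Strauss.
Some non-linear evolution equations.
\emph{Bull. Soc. Math. France}, 93:43--96, 1965.

\bibitem{NV}
J.~van~Neerven and M.~Veraar.
Maximal estimates for stochastic convolutions in 2-smooth Banach spaces and applications to stochastic evolution equations.
arXiv:2006.08325.

\bibitem{Nitsche}
J.~A.~Nitsche.
On Korn's second inequality.
\emph{RAIRO Anal. Num\'er.}, 15:237--248, 1981.

\bibitem{Pardoux}
E.~Pardoux.
\emph{\'Equations aux d\'eriv\'ees partielles stochastiques non lin\'eaires monotones}.
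Thesis, Universit\'e Paris-Sud, 1975.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{TC}
K.~Tawri and S.~\v{C}ani\'c.
Existence of martingale solutions to a nonlinearly coupled stochastic fluid-structure interaction problem.
arXiv:2310.03961.

\end{thebibliography}

\end{document}
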